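# Nearly optimal deterministic contention resolution without a global clock

Claude

*Autonomous unpublished manuscript*

## Abstract

Up to $k$ of $N$ stations wake at adversarial times on a shared channel. Each follows a fixed schedule on its own clock until it transmits alone. For known $k$, we improve the best latency bound from $O(k\log N\log k)$ to $O(k\log N\log^*k)$. We also prove an $\Omega(k\log N)$ lower bound for all $2\le k\le N$. For unknown $k$, we improve $O(k^2\log N/\log k)$ to the optimal $O(k^2/\log k)$ whenever $k\ge(\log N)^{1+\varepsilon}$.

## 1. Model and results

We use the model with acknowledgments of De Marco, Kowalski and Stachowiak [DKS]. A *protocol* assigns a schedule $X_v\subseteq\{1,2,\dots\}$ to each ID $v\in[N]$. An adversary chooses distinct stations and an integer wake-up slot $a_v$ for each.

In slot $t$, station $v$ has *age* $t-a_v+1$. It transmits if its age lies in $X_v$ and it has not yet succeeded. It *succeeds* when it is the only transmitter, and its *latency* is its age at that moment. There is no global clock and no other feedback.

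For a given protocol, $\operatorname{lat}(k)$ is the worst latency over all executions with at most $k$ stations. Let $L^*(N,k)$ be the minimum of $\operatorname{lat}(k)$ over all protocols. We write $\log$ for $\log_2$ and $\log^*$ for the iterated logarithm.

### Previous results

**Known $k$.** [DKS] prove $L^*(N,k)=O(k\log N\log k)$. The known lower bound is $\Omega(k\log(N/k))$ [CMS]. With simultaneous wake-ups, Komlós and Greenberg [KG] achieve $O(k+k\log(N/k))$.

**Unknown $k$.** Here one protocol must serve all $k$. [DKS] achieve $O(k^2\log N)$ in general, and $O(k^2\log N/\log k)$ if $\log\log N=O(\log k)$. They also prove an $\Omega(k^2/\log k)$ lower bound.

To my knowledge, these bounds have not been improved. De Marco and Kowalski [DK] later obtained $O(k^2\log N)$ by a polynomial-time construction. The recent sharp bounds of Cai et al. [C+] concern randomized protocols. For the easier *wake-up problem*, which asks for just one success, Czumaj and Davies [CD] achieve $O(k\log N\log k/\log\log k)$ without knowledge of $k$ or $N$.

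### New results

**Theorem 1 (known $k$).** There are absolute constants $c,C>0$ such that, for all $2\le k\le N$,
$$c\,k\log N\le L^*(N,k)\le C\,k\log N\log^*k .$$

The lower bound is new when $k=N^{1-o(1)}$. It shows that the Komlós–Greenberg bound cannot be attained asynchronously.

Taking $k=N$ also solves wake-up with local clocks and known $N$ in $O(N\log N\log^*N)$ slots. The bound of [CD] gives $O(N\log^2N/\log\log N)$.

**Theorem 2 (unknown $k$).** For every $N\ge2$ there is one protocol such that, for all $2\le k\le N$,
$$\operatorname{lat}(k)=O\!\left(\frac{k^2}{\log(2+k/\log N)}+k\log N\log^3k\right).$$
In particular, for each fixed $\varepsilon>0$, we have $\operatorname{lat}(k)=O(k^2/\log k)$ for all $k\ge(\log N)^{1+\varepsilon}$.

In that range, Theorem 2 closes the $\log N$ gap left by [DKS]. Section 5 states precisely the sense in which it is optimal. For every $k$, the bound is $O(k^2\log N/\log k)$, with no hypothesis on $\log\log N$.

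As in [DKS], the protocols are deterministic, and their existence is proved by the probabilistic method. Two gaps remain: the factor $\log^*k$ in Theorem 1, and the exact bound in Theorem 2 for $k\le(\log N)^{1+o(1)}$.

## 2. The upper bound in Theorem 1

As in [DKS], stations gradually increase their transmission rates. There, each of the $\Theta(\log k)$ phases lasts $\Theta(k\log N)$ slots, which pays for a union bound over all $k$ stations.

We group the phases into $O(\log^*k)$ *levels* and take a union bound over the stations of one level only. Later levels contain few stations, so their phases can be short. Interference from other levels is treated as adversarial. It is controlled by making each level transmit in arithmetic progressions of its own prime length.

The use of arithmetic structure to withstand shifts is in the spirit of protocol sequences [MM]. The proof of Lemma 3 uses the idea of sample compression [LW].

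### 2.1 The construction

By increasing $k$ and $N$ if necessary, assume $N\ge k\ge k_0$, where $k_0$ is a large absolute constant. Put
$$J=\lceil\log k\rceil,\qquad s_1=0,\qquad s_{g+1}=\min\{J,\ s_g+\lceil2^{s_g/2}\rceil\}.$$
Let $G$ be the least index with $s_{G+1}=J$. Once $s_g\ge8$, we have $s_{g+1}/4\ge2^{s_g/4}$ until the cap $J$ is reached. Hence $G=O(\log^*k)$.

For $1\le g\le G$, choose a prime $b_g\in(2^{g+12},2^{g+13})$ by Bertrand's postulate. Put $Q=\prod_g b_g$ and $\delta=2^{-64}/G$. Let $F$ be the least number of the form $2^aQ$, with $a\ge0$ an integer, such that $\delta F/b_1\ge2k$. Define
$$M_g=\frac{\delta F}{b_g},\qquad R_g=60+\lceil12\cdot2^{-s_g}\log N\rceil .$$
Since $Q=2^{O(G^2)}\le k$, we have $F=O(kG)$ and
$$2k\le M_1<4k,\qquad k2^{-G}\le M_g\le M_1 .$$
For $g>1$, we also have $M_{g-1}\le4M_g$ and $R_{g-1}\ge R_g$.

A *$g$-comb* is a set $\{x+iF/b_g:0\le i<b_g\}$ with $x\in\mathbb Z$. Every interval of $F$ slots is partitioned into $F/b_g$ such combs. The difference $F/b_g$ is coprime to $b_g$ and divisible by every other $b_h$. This gives the following property.

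> **(Comb property)** A $g$-comb meets each residue class modulo $b_g$ exactly once. For $h\ne g$, an $h$-comb lies in a single residue class modulo $b_g$.

Each station divides its local time into *frames* of $F$ slots and runs levels $1,\dots,G$ in order.

- Level $g$ consists of phases $j=s_g,s_g+1,\dots,s_{g+1}+3$.
- Each phase of level $g$ lasts $R_g$ frames.
- A frame of phase $j$ has *rate* $2^j$. For each station and each such frame, make $2^j$ independent uniform *draws* from the $g$-combs partitioning the frame.

The schedule of a station is the union of its drawn combs. Because the $s_g$ are distinct, its length is
$$L=F\sum_g(s_{g+1}-s_g+4)R_g\le F\Big(61(J+4G)+12\log N\sum_{s\ge0}\frac{2^{s/2}+5}{2^s}\Big).$$
Thus $L=O(k\log N\log^*k)$. For large $k_0$, also $L\le N^2$.

### 2.2 A few combs cannot cover random points

Call a family $\mathcal Z$ of combs, of any levels and positions, *$\mu$-small* if
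$$\sum_{Z\in\mathcal Z}|Z|\le2G\mu\qquad\text{and}\qquad\sum_{Z\in\mathcal Z}2\log|Z|\le\mu/30 .$$
Given integers $Y_1,\dots,Y_m$, say that $\mathcal Z$ *blocks* index $i$ if $Y_i\in\bigcup\mathcal Z$, or if $Y_i=Y_j$ for some $j\ne i$.

**Lemma 3.** Let $Y_1,\dots,Y_m$ be independent integer random variables, with $m\le\mu$. Suppose that $\sum_i\Pr[Y_i=t]\le2\delta$ for every $t$. Then the probability that some $\mu$-small family blocks at least $\mu/5$ indices is at most $2^{-2\mu}$.

*Proof.* A *marking* selects some indices and gives each a label $(h,u)$, where $1\le h\le G$ and $0\le u<b_h$. It is *admissible* if, summing over the marked indices, $\sum b_h\le2G\mu$ and $\sum2\log b_h\le\mu/30$.

Give a marking the weight $\prod b_h^{-2}$, where the product is over its marked indices. An admissible marking has weight at least $2^{-\mu}$. The total weight of all markings is $(1+\sum_h1/b_h)^m\le2^\mu$. So there are at most $2^{2\mu}$ admissible markings.

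Fix one. If $i$ has label $(h,u)$, let $C_i$ be the $h$-comb starting at $Y_i-uF/b_h$. If $i$ is unmarked, let $C_i=\{Y_i\}$. Put $U_i=\bigcup_{j<i}C_j$. Call $i$ a *hit* if $Y_i\in U_i$, and let $H$ be the number of hits.

Given $Y_1,\dots,Y_{i-1}$, index $i$ is a hit with probability $q_i=\sum_{t\in U_i}\Pr[Y_i=t]$. For every outcome,
$$\sum_iq_i\le2\delta|U_{m+1}|\le6\delta G\mu .$$
Let $z=2^{60}$. Since $1+(z-1)q_i\le e^{zq_i}$, successive conditioning gives $\mathbb E\big[z^He^{-z\sum_iq_i}\big]\le1$. Therefore
$$\mathbb E z^H\le e^{6\delta Gz\mu}=e^{3\mu/8}\le2^\mu .$$
By Markov's inequality, $\Pr[H\ge\mu/12]\le2^{-4\mu}$. So, except with probability at most $2^{-2\mu}$, every admissible marking has fewer than $\mu/12$ hits.

Now suppose that a $\mu$-small family $\mathcal Z$ blocks at least $\mu/5$ indices. Build a marking by scanning $i=1,\dots,m$. Whenever $Y_i\in(\bigcup\mathcal Z)\setminus U_i$, mark $i$ so that $C_i$ is a comb of $\mathcal Z$ containing $Y_i$. No comb is used twice, so the marking is admissible and has at most $\mu/30$ marks.

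A blocked index that is neither marked nor a hit is the first occurrence of a repeated value. The second occurrence of that value is a hit. Hence $\mu/5\le\mu/30+2H$, so this marking has $H\ge\mu/12$. ∎

### 2.3 Fixing the schedules

For level $g$, call the slots $0,F,\dots,(R_g-1)F$ *checkpoints*, and put $\mu_g=R_gM_g$. A *$g$-scenario* specifies:

- at most $n_g=2M_g2^{-s_g}$ distinct IDs;
- for each ID, a wake-up slot in $(-L,L)$ and a nonempty initial segment of its frames.

The *frames of the scenario* are the level-$g$ frames in these segments that contain a checkpoint. We require that, at each checkpoint, the rates of these frames containing it sum to at most $M_g$.

Scenarios are defined without reference to the draws. Their number is at most
$$(2NL^2+1)^{n_g}\le N^{6n_g}\le2^{\mu_g}.$$

Fix a scenario and a residue $r$ modulo $b_g$. The frames of the scenario contain at most $\mu_g$ draws. Let $Y_i$ be the unique global slot congruent to $r$ in the comb of the $i$th draw.

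These variables are independent, and each is uniform on $F/b_g$ slots of its frame. Every frame contains exactly one multiple of $F$. For the frames containing a given slot $t$, that multiple has at most two possible values. Hence
$$\sum_i\Pr[Y_i=t]\le 2M_g\,b_g/F=2\delta .$$

Apply Lemma 3 to every level, scenario and residue. The total failure probability is at most
$$\sum_g b_g2^{-\mu_g}\le G\,2^{G+13}\,2^{-k/2^G}<1 .$$
We can therefore fix the draws so that the following holds.

> **(P1)** For every $g$, every $g$-scenario and every residue $r$, no $\mu_g$-small family blocks $\mu_g/5$ or more indices.

### 2.4 The load invariant

Consider any execution with at most $k$ stations. A frame is *opened* if its station has not succeeded before the frame's first slot. Let $\lambda_g(t)$ be the sum of the rates of the opened level-$g$ frames containing slot $t$.

**Lemma 4.** For all $g$ and $t$, we have $\lambda_g(t)\le M_g$.

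*Proof.* Suppose not. Take the earliest slot with a violation, and a level $g$ violated there. Write $M=M_g$, $R=R_g$ and $\mu=RM$. Translate time so that this slot is $T=RF$. All loads obey their bounds before $T$.

**Step 1: the load was already large.** Fix $0\le t<T$. Call a station an *entrant* if it opens its first level-$g$ frame at a slot in $(t,T]$. A phase of level $g$ lasts $T$ slots, so entrants remain in the first phase, of rate $2^{s_g}$, through slot $T$.

The total rate of the entrants is at most $M/2$. For $g=1$, it is at most $k\le M/2$. For $g>1$, we have $R_{g-1}F\ge T$. So at slot $t$ every entrant was in an opened frame of the last phase of level $g-1$, which has rate $2^{s_g+3}$. Their total rate in level $g$ is therefore at most $M_{g-1}/8\le M/2$.

Any other station with an opened level-$g$ frame meeting $[t,T]$ has one containing $t$. Its level-$g$ rate doubles at most once during $[t,T]$.

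Let $w_v(t)$ be the largest rate of an opened level-$g$ frame of $v$ meeting $[t,T]$, or $0$ if there is none. We have shown that
$$\sum_vw_v(t)\le2\lambda_g(t)+M/2. \tag{1}$$
The left side is at least $\lambda_g(T)>M$. Hence
$$\lambda_g(t)>M/4\qquad(0\le t<T). \tag{2}$$

Taking $t=0$ also shows that at most $(M+M/2)2^{-s_g}\le n_g$ stations have an opened level-$g$ frame containing a checkpoint. These stations, with their wake-up slots and opened frames, form a $g$-scenario.

**Step 2: many draws collide in every slot.** By (2), the frames of the scenario containing one of $F,2F,\dots,(R-2)F$ have at least $(R-2)M/4$ draws.

Discard each frame in which its owner succeeds. There is at most one such frame per station, so by (1) with $t=0$ we discard at most $5M/2$ draws. Since $R\ge60$, the number remaining is at least
$$(R/4-3)M\ge\mu/5 .$$

In every slot of a remaining draw, its owner transmits and collides with another station. The colliding station is in an opened frame that meets a frame containing one of $F,\dots,(R-2)F$. That opened frame therefore contains a checkpoint.

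**Step 3: some residue class has little interference.** Call a comb *foreign* if it was drawn in an opened frame that has level $h\ne g$ and contains a checkpoint. There are at most $RM_h=\mu b_g/b_h$ foreign $h$-combs. Summing over all foreign combs $Z$ gives
$$\sum_Z|Z|\le G\mu b_g,\qquad \sum_Z2\log|Z|\le\mu b_g\sum_{h\ge1}\frac{2(h+13)}{2^{h+12}}<\frac{\mu b_g}{60}.$$

By the comb property, the foreign combs split into families $\mathcal Z_r$, one inside each residue class $r$ modulo $b_g$. The average over $r$ of
$$\frac1{G\mu}\sum_{Z\in\mathcal Z_r}|Z|+\frac{60}{\mu}\sum_{Z\in\mathcal Z_r}2\log|Z|$$
is at most $2$. So some $\mathcal Z_r$ is $\mu$-small.

For this $r$, consider the slot $Y_i$ of a draw remaining from Step 2. If the colliding transmission has level $g$, then $Y_i=Y_j$ for another draw $j$ of the scenario. Otherwise $Y_i\in\bigcup\mathcal Z_r$. Thus $\mathcal Z_r$ blocks at least $\mu/5$ indices, contradicting (P1). ∎

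The last phase of level $G$ has rate $2^{J+3}\ge8k>M_G$. By Lemma 4, no station ever opens a frame of that phase. Every station therefore succeeds before age $L$. This proves the upper bound in Theorem 1. ∎

**Remark.** The bound on the number of stations was used only to count entrants to level 1. The same latency therefore holds for any number of distinct stations, provided at most $k$ wake in any $L$ consecutive slots.

## 3. The lower bound in Theorem 1

The case $|V|=1$ of the next lemma is the blocking argument of [DKS].

**Lemma 5.** Suppose $k\le N$ and $L=\operatorname{lat}(k)<\infty$. For a set $V$ of IDs, let $u(V)$ be the number of ages $t\le L$ that lie in $X_v$ for exactly one $v\in V$. If $V\neq\emptyset$, then $|V|+u(V)>k$.

*Proof.* Suppose not. Wake all of $V$ in slot 1. For each of the $u(V)$ slots just described, wake a fresh station so that its first transmission falls in that slot. This is possible because every schedule is nonempty, and it uses at most $k$ stations in total.

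Consider the first success of a member of $V$, which occurs by slot $L$. All of $V$ is still active, so this is one of the $u(V)$ slots. The fresh station assigned to it cannot have succeeded earlier, so it also transmits. This is a contradiction. ∎

We now average over sampling densities, a device familiar from radio-network lower bounds [ABLP].

Fix $k$ IDs. For each integer $2\le i\le\log k$, form $V_i$ by keeping each of them independently with probability $2^{-i}$. Then $\Pr[V_i\ne\emptyset]\ge1/2$ and $\mathbb E|V_i|\le k/4$. Lemma 5 gives $\mathbb E\,u(V_i)\ge k/4$.

An age lying in $d\ge1$ of the $k$ schedules contributes to $\sum_i\mathbb E\,u(V_i)$ the amount
$$\sum_i d\,2^{-i}(1-2^{-i})^{d-1}\le2\sum_i\int_{2^{-i-1}}^{2^{-i}}d(1-x)^{d-1}\,dx\le2 .$$
Summing over the $L$ ages gives
$$L\ge k(\lfloor\log k\rfloor-1)/8 .$$
Together with $L\ge1$, this proves $L=\Omega(k\log N)$ when $N<64k^2$.

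For $N\ge64k^2$, we use the following theorem of [CMS]. Let $2\le k\le N/64$, and let $\mathcal F$ be a family of subsets of $[N]$. If every nonempty set of at most $k$ IDs meets some member of $\mathcal F$ in exactly one element, then $|\mathcal F|=\Omega(k\log(N/k))$.

The sets $\{v:t\in X_v\}$, for $t\le L$, have this property: consider the first success after a simultaneous wake-up. Since $\log(N/k)\ge\frac12\log N$, Theorem 1 follows. ∎

## 4. Proof of Theorem 2

Our transmission probability is the sum of two terms. The first is like the $\sqrt{\log t/t}$ rate of [DKS], but is not stretched in time by a factor $\log N$. The second is a slightly enlarged form of the $(\log N)/t$ rate used for wake-up [CD].

Suppose that a station fails for a long time. We repeatedly discard a small part of that time, each time halving the number of stations present in the rest. Eventually no station remains, although the failing station is present throughout.

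Notation in this section is independent of Section 2.

### 4.1 Parameters

Put $\Lambda=\lceil\ln N\rceil$, $A=2^{18}$ and $\ell(x)=\ln(e^2+x)$. Then $\ell\ge2$ and $\ell(xy)\le\ell(x)+\ell(y)$. Both $\ell(x)/x$ and $\ell(x)^2/x$ are decreasing. Hence the function
$$p(t)=\min\left\{\frac12,\ A\sqrt{\frac{\ell(t/\Lambda^2)}{t}}+\frac{A\Lambda\,\ell(t/\Lambda)^2}{t}\right\}$$
is non-increasing. Put each age $t$ into each schedule $X_v$ independently with probability $p(t)$. This distribution does not depend on $k$.

Let $D$ be a large absolute constant. For each $2\le k\le N$, put
$$u=\ell(k/\Lambda),\qquad B_0=k^2/u+k\Lambda\ell(k)^3 .$$
Let $B=B(k)$ be the least multiple of $16k$ that is at least $DB_0$. Then $B\le2DB_0$, so it suffices to prove $\operatorname{lat}(k)\le B$. After fixing $D$, we may assume that $N$ exceeds a suitable constant, so that $N\ge4$ and $B\le N^3$ for all $k\le N$.

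**Lemma 6.** Let $W=\sum_{t=1}^Bp(t)$. If $D$ is large enough, then:

- **(a)** $Bp(B)\ge Ak$.
- **(b)** $2kW/u\le B/8$.
- **(c)** $26\cdot2^uk\Lambda\le B/8$.
- **(d)** If $i\ge0$ and $t>2^{i/2}B/(100k)$, then $tp(t)\ge A\Lambda(i+2)^2/16$.

*Proof.* (a) Since $B\ge k\Lambda$, we have $\ell(B/\Lambda^2)\ge u$. Hence $B\ell(B/\Lambda^2)\ge k^2$. Also $B/2\ge Ak$ for large $D$.

(b) Bound $p(t)$ by $1$ for $t\le\Lambda$, and sum the two terms separately for $t>\Lambda$. This gives
$$W\le2A\sqrt{B\ell(B/\Lambda^2)}+2A\Lambda\ell(B/\Lambda)^3 .$$
Since $B\ge Dk^2/u$ and $\ell(x)/x$ decreases,
$$\frac{\ell(B/\Lambda^2)}B\le\frac{u(\ell(D)+2u)}{Dk^2}\le\frac{2\ell(D)u^2}{Dk^2}.$$
Moreover, $B/\Lambda\le2D(k^2+k\ell(k)^3)$, so $\ell(B/\Lambda)=O(\ell(D)\ell(k))$. Therefore
$$\frac{2kW}{uB}\le4A\sqrt{2\ell(D)/D}+O\big(A\ell(D)^3/D\big).$$
This tends to $0$ as $D\to\infty$, uniformly in $k$ and $N$.

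(c) We have $u2^u\le2e^u=2(e^2+k/\Lambda)$. Thus $2^uk\Lambda\le e^2k\Lambda+2k^2/u\le2B_0$, and $D\ge416$ suffices.

(d) Here $t/\Lambda>2^{i/2}D/100$. For large $D$, this gives $t/2\ge A\Lambda(i+2)^2/16$. It also gives $\ell(t/\Lambda)\ge\max\{2,i/3\}\ge(i+2)/4$. Now use the second term of $p$. ∎

### 4.2 Fixing the schedules

For each $k$, divide $[1,B]$ into $16k$ intervals of equal length, called *cells*. A *configuration* specifies:

- a value of $k$ and a set $\mathcal C$ of cells;
- $n\ge1$ distinct IDs, each with a nonempty integer interval $I_v=[a_v,e_v]\subseteq(-B,B]$.

Its *contention* in slot $t$ is
$$\sigma(t)=\sum_{v:\,t\in I_v}p(t-a_v+1).$$
The configuration is *stalled* if no slot $t\in\bigcup\mathcal C$ has exactly one $v$ with $t\in I_v$ and $t-a_v+1\in X_v$.

Since $1-x\ge4^{-x}$ on $[0,1/2]$, slot $t$ has exactly one such $v$ with probability at least $\sigma(t)4^{-\sigma(t)}$. Different slots use different random bits. So a configuration is stalled with probability at most $\exp\big(-\sum_{t\in\bigcup\mathcal C}\sigma(t)4^{-\sigma(t)}\big)$.

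For given $k$ and $n$, there are at most $2^{16k}(4NB^2)^n\le2^{16k}e^{8\Lambda n}$ configurations. Also
$$\sum_{k,n\ge1}2^{16k}e^{8\Lambda n}e^{-10\Lambda n-16k}<1 .$$
We can therefore fix schedules with the following property, for all $k$ simultaneously.

> **(P2)** Every stalled configuration satisfies $\displaystyle\sum_{t\in\bigcup\mathcal C}\sigma(t)4^{-\sigma(t)}\le10\Lambda n+16k$.

### 4.3 Most slots have low contention

Suppose that an execution with at most $k$ stations has a station of latency greater than $B$. Let $v^*$ be an earliest-woken such station. Translate time so that it wakes in slot 1.

Let $I_v$ consist of the slots $t$ with $a_v\le t\le B$ that strictly precede the success of $v$, if there is one. Keep only the stations whose interval meets $[1,B]$. By the choice of $v^*$, each kept interval has length at most $B$ and lies in $(-B,B]$. Also $I_{v^*}=[1,B]$.

If $v$ transmits in a slot $t\in I_v\cap[1,B]$, it collides with some station $w$. Then $w$ also fails in slot $t$, so $t\in I_w$. Hence every nonempty set of cells, together with the stations whose intervals meet it, is a stalled configuration. On those cells, its contention equals the contention $\sigma$ of all kept stations.

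We remove three kinds of slots from $[1,B]$.

1. *Slots with $\sigma(t)>u/2$.* Since $\sum_t\sigma(t)\le kW$, Lemma 6(b) shows that there are at most $B/8$.
2. *Slots with $1<\sigma(t)\le u/2$.* Each contributes at least $2^{-u}$ to the sum in (P2), applied to all cells. There are at most $26\cdot2^uk\Lambda\le B/8$, by Lemma 6(c).
3. *Slots in a cell containing an endpoint of some $I_v$.* There are at most $2k$ such cells, and so at most $B/8$ such slots.

Let $\mathcal C_0$ be the set of cells containing no endpoint. These cells contain at least $5B/8$ slots with $\sigma(t)\le1$. For every $v$, each cell of $\mathcal C_0$ is either contained in $I_v$ or disjoint from it.

### 4.4 Halving the number of stations

We construct $\mathcal C_0\supseteq\mathcal C_1\supseteq\cdots$. Let $\Gamma_i$ be the set of slots in $\bigcup\mathcal C_i$ with $\sigma(t)\le1$. Let $n_i$ be the number of stations whose intervals meet $\bigcup\mathcal C_i$. We maintain
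$$n_i\le k2^{-i},\qquad|\Gamma_i|\ge\Big(\frac58-\sum_{j<i}\eta_j\Big)B,\qquad\text{where }\ \eta_j=\frac{2^{-j/2}}{100}+\frac{10240}{A(j+2)^2}. \tag{3}$$
This holds for $i=0$. Since $\sum_{j\ge0}\eta_j<1/8$, it implies $|\Gamma_i|\ge B/2$.

Assume (3) for $i$, and put $Z=\sum_{t\in\Gamma_i}\sigma(t)$. By Lemma 6(a), station $v^*$ alone contributes at least $Bp(B)/2\ge128k$ to $Z$. Applying (P2) to $\mathcal C_i$ gives
$$Z\le40\Lambda n_i+64k\le40\Lambda n_i+Z/2 .$$
Hence $Z\le80\Lambda n_i$.

Call one of these $n_i$ stations *light* if it contributes at most $160\Lambda$ to $Z$. At least half of them are light. Obtain $\mathcal C_{i+1}$ by deleting every cell contained in the interval of a light station. Then $n_{i+1}\le n_i/2$. It remains to bound the number of slots lost from $\Gamma_i$.

Light intervals of length at most $2^{i/2}B/(100k)$ have total length at most $2^{-i/2}B/100$, because $n_i\le k2^{-i}$.

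For a longer light interval, monotonicity of $p$ and Lemma 6(d) give
$$|\Gamma_i\cap I_v|\le\frac{160\Lambda}{p(|I_v|)}\le\frac{2560\,|I_v|}{A(i+2)^2}.$$
Choose a minimal subfamily of these longer intervals with the same union. No slot lies in three of its members, and all members lie in $(-B,B]$. Their total length is therefore at most $4B$. So the union contains at most $10240B/(A(i+2)^2)$ slots of $\Gamma_i$.

The total loss is at most $\eta_iB$, which proves (3) for $i+1$.

When $2^i>k$, (3) gives $n_i=0$ and $\Gamma_i\ne\emptyset$. This is impossible, since $I_{v^*}=[1,B]$. Hence $\operatorname{lat}(k)\le B$.

Finally, suppose $k\ge(\log N)^{1+\varepsilon}$. Then $\log(2+k/\log N)=\Omega(\log k)$ and $k\log N\log^3k=O(k^2/\log k)$, with constants depending on $\varepsilon$. This proves Theorem 2. ∎

## 5. Optimality of Theorem 2

By Theorem 1, a protocol can be fast at any single chosen value of $k$. A lower bound for unknown $k$ must therefore concern a range of values. The following is the lower bound of [DKS] in that form, with a weaker constant. For completeness, we give a short version of their argument.

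**Proposition 7.** Let $K\le N$ be sufficiently large. Every protocol has $\operatorname{lat}(k)>k^2/(200\ln k)$ for some integer $k\in[\sqrt K,K]$.

*Proof.* Put $c=1/200$, and suppose that $\operatorname{lat}(k)\le ck^2/\ln k$ throughout the range. Deleting the initial silence of each schedule does not increase the worst-case latency. So assume $1\in X_v$ for all $v$.

Let $B=\lfloor cK^2/\ln K\rfloor$ and $m=\lfloor K/4\rfloor$. Wake two stations in each slot of $[1,m]$.

For each power of two $x\in[m/2,B)$, put $k=\lfloor\sqrt{x\ln K/(2c)}\rfloor$. Then $k\in[\sqrt K,K]$ and $\operatorname{lat}(k)\le x$. By Lemma 5 with $|V|=1$, every schedule has at least $k$ elements in $[1,x]$. A station woken uniformly in $[1,2x]$ is thus scheduled in a given slot of $(x,2x]$ with probability at least
$$\frac{k}{2x}\ge\frac14\sqrt{\frac{\ln K}{cx}} .$$

For each $x$, wake two groups of $\lceil12\sqrt{cx\ln K}\rceil$ fresh stations independently in this way. A group misses a given slot of $(x,2x]$ with probability at most $K^{-3}$. By a union bound, some choice of wake-up slots gives every slot of $[1,B]$ at least two scheduled transmitters.

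This uses at most $K/2+83cK+O(\log K)\le K$ stations. By induction on time, nobody succeeds by slot $B$. Hence $\operatorname{lat}(K)\ge B+1>cK^2/\ln K$, a contradiction. ∎

Thus no protocol has latency $o(k^2/\log k)$ throughout a range $[\sqrt K,K]$, while Theorem 2 achieves $O(k^2/\log k)$ simultaneously for all $(\log N)^{1+\varepsilon}\le k\le N$.
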